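\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathsf{Q}}

\begin{document}

\title{On the densities of quotients of nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\l odkowski and Koszmider asked whether ZFC proves that every nonseparable Banach space has a quotient of density $\omega_1$. We show that this statement is equivalent to the Continuum Hypothesis. The reason is that there is, in ZFC, an Asplund space $C(K)$ of density $\cc$ such that the range of every operator defined on it is separable or has density $\cc$. We also consider the same problem for an arbitrary uncountable cardinal $\lambda$ in place of $\omega_1$. The answer is positive if $\lambda^{<\lambda}=\lambda$. It is negative if $\lambda^\omega>\lambda$, and if $2^\theta<\lambda<\lambda^\theta$ for some $\theta$. In particular the analogue of the Separable Quotient Problem at $\omega_\omega$ has a negative solution in ZFC, and under the Generalized Continuum Hypothesis the answer is positive exactly for regular $\lambda$.
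\end{abstract}

\maketitle

\section{Introduction}

Throughout, the scalars are real and operators are linear and bounded. Further conventions are collected in Section \ref{terminology}. For an uncountable cardinal $\lambda$ we study the statement
$$\QQ(\lambda):\quad \hbox{every Banach space of density at least $\lambda$ has a quotient of density $\lambda$.}$$
Its version for $\lambda=\omega$, with all spaces required to be infinite dimensional, is the Separable Quotient Problem. According to the recent preprint \cite{openai}, that problem has a negative solution under the Continuum Hypothesis {\sf CH} and a positive one if $\cc$ is real-valued measurable.

The first uncountable case was raised by G\l odkowski and Koszmider, who asked in \cite[Section 6.1]{gk} whether $\QQ(\omega_1)$ is a theorem of ZFC. They had two applications in view. First, $\QQ(\omega_1)$ implies that every nonseparable Banach space is a union of $\omega_1$ hyperplanes. Second, by the work of Todorcevic \cite{stevo}, the consistency of $\QQ(\omega_1)$ with the Proper Forcing Axiom {\sf PFA} would give a model in which the Separable Quotient Problem has a positive solution. We determine exactly when $\QQ(\omega_1)$ holds.

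\begin{theorem}\label{main-ch}
The following are equivalent:
\begin{enumerate}
\item {\sf CH}.
\item Every nonseparable Banach space has a quotient of density $\omega_1$.
\item On every nonseparable Asplund space there is an operator, with values in some Banach space, whose range has density $\omega_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{positive} shows that (1) implies (2), and (3) is a weakening of (2). If {\sf CH} fails, then the space of Theorem \ref{main-space} below violates (3).
\end{proof}

So $\QQ(\omega_1)$ fails in every model where $\cc>\omega_1$, in particular under {\sf PFA}. One space, whose construction needs no additional axioms, is responsible for this.

\begin{theorem}\label{main-space}
There is a scattered compact space $K$ such that $C(K)$ has density $\cc$ and the following hold:
\begin{enumerate}
\item The range of every operator from $C(K)$ into a Banach space is separable or has density $\cc$.
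\item Every operator from $C(K)$ into a space $c_0(\Gamma)$ has separable range. Hence no nonseparable quotient of $C(K)$ has a fundamental biorthogonal system.
\end{enumerate}
On the other hand, every nonseparable Banach space has a nonseparable quotient of density at most $\cc$.
\end{theorem}
\begin{proof}
Propositions \ref{ranges}, \ref{c-zero} and \ref{positive}.
\end{proof}

Todorcevic \cite{stevo} proved that under {\sf PFA} every Banach space of density $\omega_1$ has a quotient with a Schauder basis of length $\omega_1$. Theorem \ref{main-space} shows that under the same axiom a space of density $\omega_2$ need not have any quotient of density $\omega_1$.

The compact space in Theorem \ref{main-space} is not new. It is the one-point compactification of a locally countable refinement of the Cantor set of the kind introduced by van Douwen \cite{vd}. What we prove is that the defining property of such a refinement passes from sets of points to arbitrary sets of functionals (Proposition \ref{measures}). Also, a nonmetrizable scattered compact space satisfying item (2) was already given by Dow, Junnila and Pelant \cite{djp}. We include that item because it comes with the same proof as item (1).

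At larger cardinals we obtain the following.

\begin{theorem}\label{main-general}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item If $\lambda^{<\lambda}=\lambda$, then $\QQ(\lambda)$ holds.
\item If $2^\theta<\lambda<\lambda^\theta$ for some infinite cardinal $\theta$, then $\QQ(\lambda)$ fails.
\item If $\lambda^\omega>\lambda$, then $\QQ(\lambda)$ fails. In particular it fails whenever $\cf(\lambda)=\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Items (1) and (2) follow from Propositions \ref{positive} and \ref{small-supports}. In (3) we have $\lambda\neq\cc$. If $\lambda<\cc$, use Theorem \ref{main-space}. If $\lambda>\cc$, use (2) with $\theta=\omega$.
\end{proof}

Here the closest earlier work concerns the weights of closed subspaces of compact spaces. Item (1) is a short consequence of a theorem of Juh\'asz \cite{juhasz}. Item (2) is a linear counterpart of a theorem of Juh\'asz and Shelah \cite{juhasz-shelah} on homomorphic images of Boolean algebras. Under the Generalized Continuum Hypothesis {\sf GCH} the two items decide $\QQ(\lambda)$ for every $\lambda$.

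\begin{theorem}\label{main-gch}
Suppose that $\lambda$ is uncountable and $2^{<\lambda}=\lambda$. Then $\QQ(\lambda)$ holds if and only if $\lambda$ is regular. This applies to all uncountable strong limit cardinals and, under {\sf GCH}, to all uncountable cardinals.
\end{theorem}
\begin{proof}
If $\lambda$ is regular, then $\lambda^{<\lambda}=\lambda$. If $\lambda$ is singular and $\theta=\cf(\lambda)$, then $2^\theta\leq\lambda<\lambda^\theta$, and $2^\theta\neq\lambda$ because $(2^\theta)^\theta=2^\theta$. Now apply Theorem \ref{main-general}.
\end{proof}

The spaces used for Theorem \ref{main-general} (2) contain $\ell_\infty$. At strong limit cardinals of countable cofinality a different construction gives Asplund examples, again in ZFC.

\begin{theorem}\label{main-asplund}
Let $\mu$ be an uncountable strong limit cardinal of countable cofinality. There is an Asplund space of density $2^\mu$ each of whose quotients has density smaller than $\mu$ or equal to $2^\mu$.
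\end{theorem}
\begin{proof}
Proposition \ref{asplund}.
\end{proof}

These results do not decide $\QQ(\lambda)$ under every cardinal arithmetic, and they do not settle the problems on coverings by hyperplanes stated in \cite[Question 5]{gk}. For quotients, what remains is the following.

\begin{question}\label{main-question}
Does ZFC prove that $\QQ(\lambda)$ implies $\lambda^{<\lambda}=\lambda$ for every uncountable $\lambda$?
\end{question}

After the preliminaries of Section \ref{preliminaries}, we prove the positive result in Section \ref{existence}. Section \ref{below} is devoted to the space of Theorem \ref{main-space}, and Section \ref{above} to the examples above the continuum. Section \ref{final} contains comments and further questions.

\section{Preliminaries}\label{preliminaries}

\subsection{Notation and terminology}\label{terminology}

We write $\N=\{0,1,\dots\}$ and $\cc=2^\omega$. The cardinals $2^{<\lambda}$ and $\lambda^{<\lambda}$ are the suprema of $2^\theta$ and of $\lambda^\theta$, respectively, over all cardinals $\theta<\lambda$. A cardinal $\mu$ is a strong limit if $2^\theta<\mu$ for all $\theta<\mu$. The facts from cardinal arithmetic that we use can be found in \cite[Chapter 5]{jech}.

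Topological spaces are Hausdorff, and $w(K)$ is the weight of $K$. A space is scattered if each of its nonempty subsets has a relatively isolated point. For a locally compact $L$, the Banach space of continuous functions on $L$ vanishing at infinity is denoted by $C_0(L)$. The characteristic function of a set $A$ is $1_A$, and $\supp(x)$ is the set of points at which a function $x$ is nonzero.

The closed unit ball of a Banach space $X$ is $B_X$. For a subset $A$ of a Banach space, $\dens(A)$ is the least cardinality of a dense subset of $A$. Density and separability refer to the norm, also in dual spaces. A set is $\varepsilon$-separated if the distances between its distinct points are at least $\varepsilon$. If $\varepsilon>0$, then every $\varepsilon$-separated subset of $A$ has cardinality at most $\dens(A)$.

A quotient of $X$ is a space $Y=X/Z$, where $Z$ is a closed subspace. If $q:X\to Y$ is the quotient map, then $q^*$ is an isometric embedding. A biorthogonal system $(x_i,x_i^*)_{i\in I}$ is fundamental if the vectors $x_i$ span a dense subspace.

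\subsection{Operators and quotients}

\begin{lemma}\label{adjoint}
If $T:X\to Y$ is an operator and $T^*$ has separable range, then $T$ has separable range.
\end{lemma}
\begin{proof}
As $T^*[Y^*]$ is separable, there is a countable $C\subseteq B_X$ such that $\|f\|=\sup_{x\in C}|f(x)|$ for all $f\in T^*[Y^*]$. If $y^*\in Y^*$ vanishes on $T[C]$, then $T^*y^*=0$, that is, $y^*$ vanishes on $T[X]$. So $T[X]$ lies in the closed linear span of $T[C]$.
\end{proof}

\begin{lemma}\label{annihilate}
Let $q:X\to Y$ be a quotient map and let $Z\subseteq X$ be a linear subspace with $|Z|<\dens(Y)$. Then there is $f\in q^*[B_{Y^*}]$ of norm one which vanishes on $Z$.
\end{lemma}
\begin{proof}
The subspace $q[Z]$ is not dense in $Y$. Take $y^*\in Y^*$ of norm one which vanishes on it, and put $f=q^*y^*$.
\end{proof}

\subsection{Cardinalities and scattered spaces}

In a first countable space every point of $\overline A$ is the limit of a sequence from $A$, so $|\overline A|\leq|A|^\omega$. In particular $|X|\leq\dens(X)^\omega$ for every Banach space $X$. For an infinite compact $K$ we have $\dens(C(K))=w(K)\leq|K|$. We also need two classical facts.

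\begin{proposition}[\cite{rudin}, \cite{namioka-phelps}]\label{scattered}
Let $L$ be locally compact and scattered. Then $C_0(L)^*$ is canonically isometric to $\ell_1(L)$, and $C_0(L)$ is an Asplund space.
\end{proposition}

We treat $\nu\in\ell_1(L)$ as a signed measure on all subsets of $L$. Its variation is denoted by $|\nu|$, and $\supp(\nu)$ is the countable set $\{x\in L:\nu(\{x\})\neq0\}$.

\section{Existence of quotients of a given density}\label{existence}

\begin{proposition}[Juh\'asz \cite{juhasz}]\label{weight}
Let $\lambda$ be an uncountable regular cardinal. Every compact space of weight at least $\lambda$ has a closed subspace $F$ with $\lambda\leq w(F)\leq2^{<\lambda}$.
\end{proposition}

\begin{proposition}\label{positive}
Let $\lambda$ be an uncountable regular cardinal and let $X$ be a Banach space with $\dens(X)\geq\lambda$. Then $X$ has a quotient $Y$ such that
$$\lambda\leq\dens(Y)\leq(2^{<\lambda})^\omega.$$
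In particular, every nonseparable Banach space has a nonseparable quotient of density at most $\cc$, and $\QQ(\lambda)$ holds for every uncountable $\lambda$ with $\lambda^{<\lambda}=\lambda$.
\end{proposition}
\begin{proof}
The weight of $B_{X^*}$ in the weak$^*$ topology is $\dens(X)$. Let $F\subseteq B_{X^*}$ be given by Proposition \ref{weight}. Define $R:X\to C(F)$ by $R(x)(f)=f(x)$ and put $Y=X/\ker(R)$. Then $R$ induces a continuous bijection from $Y$ onto $R[X]$.

A dense subset $D$ of $R[X]$ separates the points of $F$, so $F$ embeds in $\R^D$ and $|D|\geq w(F)$. It follows that
$$\lambda\leq w(F)\leq\dens(R[X])\leq\dens(Y)\leq|Y|\leq|C(F)|\leq w(F)^\omega\leq(2^{<\lambda})^\omega.$$
For $\lambda=\omega_1$ the upper bound is $\cc$. If $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$, then $\lambda$ is regular and the upper bound is $\lambda$.
\end{proof}

\section{Omitting all densities between $\omega$ and $\cc$}\label{below}

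For a finite binary sequence $s$ let $[s]$ be the set of those $x\in2^\N$ which extend $s$. By $x|k$ we denote the sequence of the first $k$ terms of $x$. The following construction is due to van Douwen \cite{vd}. We give the details of the version that we need.

\begin{lemma}\label{line}
There are a scattered topology $\tau$ on $2^\N$ finer than the product topology, a well-ordering $\prec$ of $2^\N$, and sets $U(x)\subseteq2^\N$ for $x\in2^\N$ such that:
\begin{enumerate}
\item $U(x)$ is countable, $\tau$-compact and $\tau$-open, and $x$ is its $\prec$-largest element.
\item If $A\subseteq2^\N$ is countable and its closure in the product topology is uncountable, then its $\tau$-closure has cardinality $\cc$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\prec$ be any well-ordering of $2^\N$ in type $\cc$. Let $(A_\alpha)_{\alpha<\cc}$ list all sets $A$ satisfying the hypothesis of (2), each of them $\cc$ times. Every $A_\alpha$ is $\prec$-bounded because $\cf(\cc)>\omega$, and its closure in the product topology has cardinality $\cc$. So we can recursively choose distinct points $z_\alpha$ such that $z_\alpha$ belongs to this closure and is strictly $\prec$-above all points of $A_\alpha$.

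We define $U(x)$ by recursion along $\prec$, writing $U_k(x)=U(x)\cap[x|k]$ for $k\in\N$. If $x$ is none of the points $z_\alpha$, put $U(x)=\{x\}$. If $x=z_\alpha$, choose $a_n\in A_\alpha$ and $k_0<k_1<\dots$ such that $k_n$ is the first coordinate at which $a_n$ differs from $x$, and put
$$U(x)=\{x\}\cup\bigcup_{n\in\N}U_{k_n+1}(a_n).$$
By induction, $U(x)$ is countable, $x$ is its $\prec$-largest element, and for every $y\in U(x)$ there is $k$ with $U_k(y)\subseteq U(x)$. Consequently there is a topology $\tau$ in which the sets $U_k(x)$, $k\in\N$, are open and form a base at $x$ for every $x$. It is finer than the product topology, and so it is Hausdorff. It is scattered since the $\prec$-least point of a nonempty set is isolated in that set.

Compactness is also proved by induction. If $x=z_\alpha$, then each $U_{k_n+1}(a_n)$ is a closed subset of the compact set $U(a_n)$, and every neighbourhood of $x$ contains all but finitely many of these sets. Thus $U(x)$ is compact. Moreover $(a_n)_{n\in\N}$ converges to $z_\alpha$ in $\tau$, so $z_\alpha$ lies in the $\tau$-closure of $A_\alpha$. As each set was listed $\cc$ times, we obtain (2).
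\end{proof}

For the rest of this section $L$ is the locally compact space $(2^\N,\tau)$ and $K=L\cup\{\infty\}$ is its one-point compactification. The space $K$ is scattered and has cardinality $\cc$. The functions $1_{U(x)}$ are continuous on $K$ and pairwise distinct, so $\dens(C(K))=\cc$.

The next proposition is the main step. A measure on $K$ is almost a multiple of a point mass when restricted to a small set $[s]$ around one of its atoms. Since there are only countably many sets $[s]$, one of them serves uncountably many atoms at once.

\begin{proposition}\label{measures}
Let $M\subseteq C(K)^*$ be nonseparable. Then there are $\varepsilon>0$, a countable $M_0\subseteq M$, and $G\subseteq B_{C(K)}$ of cardinality $\cc$ such that for all distinct $g,g'\in G$ there is $\nu\in M_0$ with $|\nu(g-g')|\geq\varepsilon$.
\end{proposition}
\begin{proof}
Identify $C(K)^*$ with $\ell_1(K)$ and put
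$$D=L\cap\bigcup_{\nu\in M}\supp(\nu).$$
Since $M\subseteq\ell_1(D\cup\{\infty\})$, the set $D$ is uncountable. For $a\in D$ choose $\nu_a\in M$ with $\nu_a(\{a\})\neq0$. The sets $[a|k]\setminus\{a\}$ decrease to the empty set, so there is an initial segment $s_a$ of $a$ such that
\begin{equation}\label{atom}
|\nu_a|([s_a]\setminus\{a\})\leq\tfrac12|\nu_a(\{a\})|.
\end{equation}
Find an uncountable $D'\subseteq D$, a finite sequence $s$ and $\varepsilon>0$ such that $s_a=s$ and $|\nu_a(\{a\})|\geq2\varepsilon$ for all $a\in D'$.

Let $A\subseteq D'$ be countable and dense in $D'$ in the product topology. By Lemma \ref{line} (2), the $\tau$-closure $P$ of $A$ has cardinality $\cc$. Clearly $P\subseteq[s]$. For $x\in P$ the set $V_x=U(x)\cap[s]$ is a compact open neighbourhood of $x$ in $L$. Put
$$M_0=\{\nu_a:a\in A\},\qquad G=\{1_{V_x}:x\in P\}.$$

Let $x,y\in P$ and $y\prec x$. By Lemma \ref{line} (1) we have $x\notin V_y$. So $V_x\setminus V_y$ is a $\tau$-open neighbourhood of $x$, and it contains some $a\in A$. The function $h=1_{V_x}-1_{V_y}$ vanishes outside $[s]$, has norm one, and satisfies $h(a)=1$. By \eqref{atom},
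$$|\nu_a(h)|\geq|\nu_a(\{a\})|-|\nu_a|([s]\setminus\{a\})\geq\tfrac12|\nu_a(\{a\})|\geq\varepsilon.$$
This also shows that $|G|=\cc$.
\end{proof}

\begin{proposition}\label{ranges}
If $T:C(K)\to Y$ is an operator with nonseparable range, then its range has density $\cc$.
\end{proposition}
\begin{proof}
By Lemma \ref{adjoint} the set $M=T^*[B_{Y^*}]$ is nonseparable. Let $\varepsilon$ and $G$ be given by Proposition \ref{measures}. Since $\|Th\|\geq|\nu(h)|$ for all $h\in C(K)$ and $\nu\in M$, the set $T[G]$ is $\varepsilon$-separated and has cardinality $\cc$. The opposite inequality follows from $\dens(C(K))=\cc$.
\end{proof}

\begin{proposition}\label{c-zero}
Every operator $T:C(K)\to c_0(\Gamma)$ has separable range. No nonseparable quotient of $C(K)$ has a fundamental biorthogonal system.
\end{proposition}
\begin{proof}
Suppose that the range of $T$ is nonseparable. Let $e_\gamma^*$ be the coordinate functionals on $c_0(\Gamma)$. The closed linear span of $M=\{T^*e_\gamma^*:\gamma\in\Gamma\}$ contains the range of $T^*$, so $M$ is nonseparable by Lemma \ref{adjoint}. Take $\varepsilon$, $M_0$ and $G$ from Proposition \ref{measures}, and a countable $\Gamma_0\subseteq\Gamma$ with $M_0=\{T^*e_\gamma^*:\gamma\in\Gamma_0\}$. The restrictions to $\Gamma_0$ of the vectors $Tg$, $g\in G$, form an uncountable $\varepsilon$-separated subset of the separable space $c_0(\Gamma_0)$. This is impossible.

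Now suppose that a nonseparable quotient $Y$ of $C(K)$ has a fundamental biorthogonal system $(y_i,y_i^*)_{i\in I}$. Then $I$ is uncountable, and we may assume that $\|y_i^*\|=1$ for all $i$. The operator $y\mapsto(y_i^*(y))_{i\in I}$ sends the vectors $y_i$ to the unit vectors. So it maps $Y$ onto a nonseparable subspace of $c_0(I)$. Composing it with the quotient map contradicts the first part.
\end{proof}

\section{Omitting densities above $\cc$}\label{above}

\subsection{Bounded functions with small supports}

For an infinite cardinal $\theta$ let $\ell_\infty^\theta(\Gamma)$ be the closed subspace of $\ell_\infty(\Gamma)$ consisting of all $x$ with $|\supp(x)|\leq\theta$. The next result should be compared with \cite{juhasz-shelah}, where a dichotomy of the same kind is proved for the homomorphic images of the Boolean algebra generated by the subsets of $\Gamma$ of cardinality at most $\theta$.

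\begin{proposition}\label{small-supports}
Let $Y$ be a quotient of $\ell_\infty^\theta(\Gamma)$ of density $\lambda>2^\theta$. Then $\lambda^\theta=\lambda$. Consequently, if $2^\theta<\lambda<\lambda^\theta$, then $\ell_\infty^\theta(\lambda)$ is a counterexample to $\QQ(\lambda)$.
\end{proposition}
\begin{proof}
Put $X=\ell_\infty^\theta(\Gamma)$ and let $q:X\to Y$ be the quotient map. Say that $f\in X^*$ is carried by $S\subseteq\Gamma$ if $f(x)=f(x1_S)$ for all $x\in X$.

Every $f\in X^*$ is carried by a set of cardinality at most $\theta$. Indeed, take $u_n\in B_X$ with $f(u_n)\to\|f\|$ and put $S=\bigcup_n\supp(u_n)$. If $x\in B_X$ vanishes on $S$, then $\|u_n\pm x\|\leq1$. Hence $f(u_n)+|f(x)|\leq\|f\|$ for all $n$, and so $f(x)=0$.

Let $\mu$ be the least cardinal with $\mu^\theta\geq\lambda$. As $(2^\theta)^\theta<\lambda$, we have $\mu>2^\theta$. We choose by recursion on $i<\mu$ pairwise disjoint sets $S_i\subseteq\Gamma$ of cardinality at most $\theta$, and functionals $f_i\in q^*[B_{Y^*}]$ of norm one, such that $f_i$ is carried by $S_i$. At step $i$ put $A=\bigcup_{j<i}S_j$ and $Z=\{x\in X:\supp(x)\subseteq A\}$. By the minimality of $\mu$,
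$$|Z|\leq(|i|+2^\theta)^\theta<\lambda.$$
So Lemma \ref{annihilate} gives $f_i\in q^*[B_{Y^*}]$ of norm one which vanishes on $Z$. Take $S$ of cardinality at most $\theta$ which carries $f_i$. Then $S_i=S\setminus A$ carries $f_i$ as well, which completes the step.

Choose $x_i\in B_X$ with $\supp(x_i)\subseteq S_i$ and $f_i(x_i)\geq1/2$. For every $B\subseteq\mu$ with $|B|\leq\theta$, the pointwise sum $x_B=\sum_{i\in B}x_i$ belongs to $B_X$. We have $f_i(x_B)\geq1/2$ for $i\in B$ and $f_i(x_B)=0$ for $i\notin B$. Therefore $\|q(x_B)-q(x_{B'})\|\geq1/2$ whenever $B\neq B'$. There are $\mu^\theta$ such sets $B$, so $\mu^\theta\leq\lambda$. Thus $\lambda=\mu^\theta$ and $\lambda^\theta=\lambda$.

For the last assertion note that $\dens(\ell_\infty^\theta(\lambda))\geq\lambda$.
\end{proof}

\subsection{Asplund spaces}

Fix an uncountable strong limit cardinal $\mu$ of countable cofinality and put $\kappa=2^\mu$. Then
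$$\cc<\mu,\qquad\mu^\omega=\kappa=\kappa^\mu,\qquad\cf(\kappa)>\mu.$$
Call a sequence $(\nu_i)_{i<\mu}$ \emph{disjoint} if it consists of norm one elements of $\ell_1(\kappa)$ with pairwise disjoint supports.

As in Section \ref{below}, we build a locally countable space by adding one limit point at a time. There the product topology guaranteed that the result is Hausdorff. Here this will follow from a counting argument.

\begin{lemma}\label{big-line}
There are a locally compact scattered topology $\tau$ on $\kappa$ and countable compact open sets $U_\alpha$ with $\alpha\in U_\alpha\subseteq\alpha+1$, for $\alpha<\kappa$, which have the following property. For every disjoint sequence $(\nu_i)_{i<\mu}$ there are $\kappa$ many $\alpha<\kappa$ such that
\begin{equation}\label{new}
\forall\beta<\alpha\ \ \exists i<\mu\quad|\nu_i(U_\alpha)-\nu_i(U_\beta)|\geq1/4.
\end{equation}
\end{lemma}
\begin{proof}
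There are at most $\kappa^\mu=\kappa$ disjoint sequences. List them in type $\kappa$ so that each appears $\kappa$ times. By recursion we define Hausdorff topologies $\tau_\alpha$ on the ordinals $\alpha\leq\kappa$, and the sets $U_\beta$, so that for $\beta<\alpha$:
\begin{itemize}
\item $(\beta,\tau_\beta)$ is an open subspace of $(\alpha,\tau_\alpha)$;
\item $U_\beta\subseteq\beta+1$ is a countable compact open neighbourhood of $\beta$.
\end{itemize}
A countable compact space is metrizable and zero-dimensional. So each $\tau_\alpha$ will be first countable and will have a base of compact open sets. At limit stages take the topology generated by the earlier ones.

Suppose that $\alpha<\kappa$ and $\tau_\alpha$ is defined. Let $(\nu_i)_{i<\mu}$ be the $\alpha$-th sequence on the list. If some $\supp(\nu_i)$ is not contained in $\alpha$, add $\alpha$ as an isolated point and put $U_\alpha=\{\alpha\}$. Assume now that all these supports are contained in $\alpha$.

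We first choose, by recursion on $\xi<\mu$, indices $i(\xi)<\mu$ and compact open sets $V_\xi\subseteq\alpha$ such that $|\nu_{i(\xi)}(V_\xi)|\geq1/4$ and the countable sets
$$W_\xi=V_\xi\cup\supp(\nu_{i(\xi)})$$
are pairwise disjoint. At step $\xi$ let $H$ be the $\tau_\alpha$-closure of $\bigcup_{\eta<\xi}W_\eta$. By first countability $|H|\leq(|\xi|+\omega)^\omega<\mu$. Hence there is $i(\xi)$ such that the support of $\nu=\nu_{i(\xi)}$ misses $H$. The positive or the negative part of $\nu$ has mass at least $1/2$, so there is a finite $F\subseteq\supp(\nu)$ with $|\nu(F)|\geq1/3$. Take a finite $F'\subseteq\supp(\nu)\setminus F$ with $|\nu|(\alpha\setminus(F\cup F'))\leq1/12$. Let $V_\xi$ be a compact open set which contains $F$ and misses the closed set $H\cup F'$. Then $|\nu(V_\xi)|\geq1/3-1/12=1/4$ and $W_\xi\cap H=\emptyset$.

Next fix a family $\mathcal A$ of $\kappa$ countably infinite subsets of $\mu$ with pairwise finite intersections. One is obtained by identifying $\mu$ with the tree of finite sequences of elements of $\mu$ and taking the $\mu^\omega$ branches of this tree. For $\beta<\alpha$ the set
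$$C_\beta=\{\xi<\mu:U_\beta\cap W_\xi\neq\emptyset\}$$
is countable, since $U_\beta$ is countable and the sets $W_\xi$ are disjoint. Distinct members of $\mathcal A$ cannot have the same infinite intersection with $C_\beta$. So at most $\cc$ members of $\mathcal A$ meet $C_\beta$ in an infinite set. As $|\alpha|\cdot\cc<\kappa$, there is $A\in\mathcal A$ such that $A\cap C_\beta$ is finite for every $\beta<\alpha$. Put
$$U_\alpha=\{\alpha\}\cup\bigcup_{\xi\in A}V_\xi.$$
Let $\tau_{\alpha+1}$ be generated by $\tau_\alpha$ and the sets $U_\alpha\setminus\bigcup_{\xi\in E}V_\xi$ for finite $E\subseteq A$. Then $(\alpha,\tau_\alpha)$ is an open subspace, and $U_\alpha$ is countable, compact and open. For $\beta<\alpha$, the choice $E=A\cap C_\beta$ gives a neighbourhood of $\alpha$ disjoint from $U_\beta$. So $\tau_{\alpha+1}$ is Hausdorff.

Moreover \eqref{new} holds at this $\alpha$. Indeed, given $\beta<\alpha$, take $\xi\in A\setminus C_\beta$. Then $\nu_{i(\xi)}(U_\beta)=0$, while $\nu_{i(\xi)}(U_\alpha)=\nu_{i(\xi)}(V_\xi)$.

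Finally put $\tau=\tau_\kappa$. This topology is scattered because the least element of a nonempty set is isolated in that set. The union of the supports of a disjoint sequence has cardinality $\mu<\cf(\kappa)$, so it is bounded in $\kappa$. The sequence appears on the list $\kappa$ times beyond such a bound, and \eqref{new} holds at each of these stages.
\end{proof}

\begin{proposition}\label{asplund}
Let $L=(\kappa,\tau)$ be the space from Lemma \ref{big-line}. Then $C_0(L)$ is an Asplund space of density $\kappa$, and each of its quotients of density at least $\mu$ has density $\kappa$.
\end{proposition}
\begin{proof}
The space $C_0(L)$ is Asplund by Proposition \ref{scattered}. Its density is $\kappa$ because $|L|=\kappa$ and the functions $1_{U_\alpha}$ are pairwise distinct.

Let $q:C_0(L)\to Y$ be a quotient map with $\dens(Y)\geq\mu$. We choose by recursion a disjoint sequence $(\nu_i)_{i<\mu}$ in $q^*[B_{Y^*}]$. At step $i$ let $O$ be the union of the sets $U_\beta$ over all $\beta\in\bigcup_{j<i}\supp(\nu_j)$. It is open and $|O|<\mu$. The subspace $Z=\{g\in C_0(L):\supp(g)\subseteq O\}$ has cardinality at most $\cc^{|O|}<\mu$. By Lemma \ref{annihilate} there is $\nu_i\in q^*[B_{Y^*}]$ of norm one which vanishes on $Z$. Every singleton in $O$ is the intersection of a decreasing sequence of compact open subsets of $O$, so $\supp(\nu_i)\cap O=\emptyset$. This completes the step.

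Let $P$ be the set of all $\alpha<\kappa$ which satisfy \eqref{new} for this sequence. Then $|P|=\kappa$, and $\|q(1_{U_\alpha})-q(1_{U_\beta})\|\geq1/4$ for all $\beta<\alpha$ in $P$. Hence $\dens(Y)=\kappa$.
\end{proof}

\section{Final remarks}\label{final}

\subsection{Coverings by hyperplanes}

A Banach space which admits an operator with range of density $\omega_1$ is a union of $\omega_1$ hyperplanes; see \cite[Sections 3.2 and 4]{gk}. By \cite[Theorem 6]{gk}, such a covering also exists for every nonseparable $C(K)$ with $K$ scattered. So, if {\sf CH} fails, the space of Theorem \ref{main-space} is a union of $\omega_1$ hyperplanes although it admits no such operator. Thus the covering problem cannot be reduced to spaces of density $\omega_1$ by passing to images under operators.

\subsection{The Separable Quotient Problem}

By Theorem \ref{main-ch}, $\QQ(\omega_1)$ implies {\sf CH}. By \cite{openai}, {\sf CH} yields an infinite dimensional Banach space with no separable infinite dimensional quotient. So $\QQ(\omega_1)$, which was proposed as a route to a positive solution of the Separable Quotient Problem, is incompatible with such a solution.

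For separable quotients, large density helps. It is consistent, relative to large cardinals, that all Banach spaces of density at least $\omega_\omega$ have separable infinite dimensional quotients \cite{dlt}. Our example for $\omega_1$ has density only $\cc$, which suggests the following.

\begin{question}
Does the negation of {\sf CH} imply that there are Banach spaces of arbitrarily large density with no quotient of density $\omega_1$?
\end{question}

\subsection{The remaining cardinals}

Martin's Axiom implies $\cc^{<\cc}=\cc$. So under this axiom $\cc$ is the least uncountable $\lambda$ for which $\QQ(\lambda)$ holds. In particular {\sf PFA} implies $\QQ(\omega_2)$.

By Theorems \ref{main-general} and \ref{main-gch}, a cardinal $\lambda$ giving a negative answer to Question \ref{main-question} would have to satisfy $\lambda^\omega=\lambda<2^{<\lambda}$. The argument of Section \ref{below} does not lift directly to this case. It uses the fact that uncountable closed subsets of $2^\N$ have cardinality $\cc$, and we have no substitute for this fact in trees of uncountable height. The simplest instance is the following.

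\begin{question}
Does {\sf CH} together with $2^{\omega_1}>\omega_2$ imply that $\QQ(\omega_2)$ fails?
\end{question}

\begin{thebibliography}{99}

\bibitem{dlt} P. Dodos, J. Lopez-Abad, S. Todorcevic, \emph{Unconditional basic sequences in spaces of large density}, Adv. Math. 226 (2011), 3297--3308.

\bibitem{vd} E. K. van Douwen, \emph{A technique for constructing honest locally compact submetrizable examples}, Topology Appl. 47 (1992), 179--201.

\bibitem{djp} A. Dow, H. Junnila, J. Pelant, \emph{Chain conditions and weak topologies}, Topology Appl. 156 (2009), 1327--1344.

\bibitem{gk} D. G\l odkowski, P. Koszmider, \emph{On coverings of Banach spaces and their subsets by hyperplanes}, arXiv:2103.05097.

\bibitem{jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{juhasz} I. Juh\'asz, \emph{On the weight-spectrum of a compact space}, Israel J. Math. 81 (1993), 369--379.

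\bibitem{juhasz-shelah} I. Juh\'asz, S. Shelah, \emph{On the cardinality and weight spectra of compact spaces, II}, Fund. Math. 155 (1998), 91--94.

\bibitem{namioka-phelps} I. Namioka, R. R. Phelps, \emph{Banach spaces which are Asplund spaces}, Duke Math. J. 42 (1975), 735--750.

\bibitem{openai} OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{rudin} W. Rudin, \emph{Continuous functions on compact spaces without perfect subsets}, Proc. Amer. Math. Soc. 8 (1957), 39--42.

\bibitem{stevo} S. Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category methods}, Math. Ann. 335 (2006), 687--715.

\end{thebibliography}

\end{document}
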